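\documentclass[12pt]{amsart}
\usepackage{times,amsfonts,amsmath,amssymb,amsthm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aff}{Aff}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Location of Central Measures]{Location of Central Measures on Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Greenleaf, Moskowitz and Rothschild proved in 1974 that a finite central measure on a connected locally compact group is supported on the elements with relatively compact conjugacy class. We prove this for all compactly generated locally compact groups (Theorem \ref{cg}) and show that it fails without compact generation (Theorem \ref{example}). For an arbitrary group, the failure is confined to a locally pronilpotent layer and an abelian layer (Theorem \ref{general}). It follows that the measure algebra of a noncompact topologically simple group has one-dimensional centre (Corollary \ref{simple}).
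\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Outline of the results.}

On a discrete group, a finite conjugation-invariant measure lives on the finite conjugacy classes. The problem of locating central measures asks for the analogous statement on a locally compact group $G$. The natural candidate for their support is the closure of the subgroup $B(G)$ of elements whose conjugacy class is relatively compact.

Theorem \ref{cg} confirms this for every compactly generated group. Theorem \ref{example} refutes it in general, by means of a solvable group with $B(G)=\{1\}$ that contains a lattice with nontrivial centre. Theorem \ref{general} limits what can happen in an arbitrary group and implies that no topologically simple counterexample exists. These results are then applied to centralizers of lattices (Corollary \ref{density}).

For connected semisimple Lie groups the problem was solved by Ragozin and Rothschild \cite{RR}. For connected locally compact groups it was solved by Greenleaf, Moskowitz and Rothschild \cite{GMR}, building on the description of $B(G)$ by Tits \cite{Tits}; see also \cite{GMR2} for disconnected Lie groups. Centralizers of subgroups of finite covolume in locally connected groups and in algebraic groups were studied by Sit \cite{Sit1}, \cite{Sit2}. These works depend on linear representations, which general totally disconnected groups do not have.

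The closest work on totally disconnected groups is that of Cohen, Gl\"ockner, Goffer and Lederle \cite{CGGL}. They consider the central measures that arise from compact invariant random subgroups and show that each point of the support has a relatively compact orbit under each cyclic subgroup. They note that compactness of the support is unclear even for a measure carried by one conjugacy class. They also ask whether a compact invariant random subgroup always lies in the closure of the union of the compact normal subgroups. Corollary \ref{compact} settles the first point for compactly generated groups, and Theorem \ref{example} gives a negative answer to both questions in general.

A related question is whether an element with finite conjugacy class in a non-uniform lattice of $G$ belongs to $B(G)$. It is recorded as open by Enstad and van Velthoven in connection with \cite[Lemma 2.2]{EV}. By Corollary \ref{density} and Theorem \ref{example}, the answer is positive for compactly generated groups and negative in general.

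Theorem \ref{cg} is proved by averaging over compact open subgroups. Convolution by a central probability measure commutes with all the averaging operators, and on the part of its spectrum sufficiently close to $1$ any two given averaging operators coincide exactly. This produces a compact normal subgroup. Theorem \ref{general} is proved by a probabilistic version of the commutator contraction of Zassenhaus.

\subsection{Central measures and bounded elements.}

\subsubsection{Central measures}
All groups are locally compact and Hausdorff, and all measures are Radon. Let $M(G)$ be the convolution algebra of finite complex measures on $G$, with the total variation norm. A measure $\mu\in M(G)$ is {\it central} if it is invariant under all inner automorphisms or, equivalently, if it lies in the centre of $M(G)$. We write $N(\mu)$ for the closed subgroup generated by $\supp\mu$. If $\mu$ is central, then $N(\mu)$ is normal in $G$.

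The $k$-th convolution power of $\mu$ is denoted $\mu^k$, and the Haar probability measure of a compact subgroup $K$ is denoted $m_K$. A subset of $G$ is called {\it invariant} if it is invariant under conjugation.

\subsubsection{Bounded elements}
The set $B(G)$ of elements with relatively compact conjugacy class is a normal subgroup of $G$. It contains the {\it polycompact radical} $W(G)$, the union of all compact normal subgroups. Neither subgroup need be closed. Both are closed if $G$ is compactly generated, by results of Trofimov \cite{Tro}, M\"oller \cite{Mol} and Cornulier \cite{Cor}; we do not use this fact.

A group is {\it locally elliptic} if each of its compact subsets lies in a compact subgroup. A $\sigma$-compact group is locally elliptic exactly when it is the union of an increasing sequence of compact open subgroups. If these subgroups can be chosen {\it pronilpotent}, that is, inverse limits of finite nilpotent groups, then we call the group {\it locally pronilpotent}.

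The identity component of a group $L$ is denoted $L^\circ$. We shall use two known structure theorems.
\begin{itemize}
\item[(Y)] If $L/L^\circ$ is compact, then $L$ has a largest compact normal subgroup, and the quotient by this subgroup is a Lie group (Yamabe; see \cite[Theorem 4.6]{MZ} and \cite[Example 2.3]{Cor}).
\item[(WY)] For any $G$, the group $\overline{B(G)}$ has a closed, topologically characteristic, locally elliptic subgroup $E$ such that $\overline{B(G)}/E\cong\mathbb R^d\times A$, where $A$ is discrete, abelian and torsion-free (Wu and Yu \cite[Theorem 4]{WY}; see \cite[Proposition 2.4]{Cor}).
\end{itemize}

\subsection{Compactly generated groups.}

\begin{theorem}\label{cg}
Let $G$ be a compactly generated locally compact group, and let $\mu\in M(G)$ be central. Then every point of $N(\mu)$ has a compact neighbourhood in $N(\mu)$ that is invariant under conjugation by $G$. In particular,
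\[
\supp\mu\subset B(G).
\]
\end{theorem}

No smaller set can replace $B(G)$, as the following consequence of (WY) shows.

\begin{proposition}\label{converse}
In any locally compact group $G$, each element of $B(G)$ lies in the support of a compactly supported central probability measure.
\end{proposition}

A central probability measure is called {\it ergodic} if every invariant Borel set has measure $0$ or $1$. A central probability measure carried by one conjugacy class is ergodic.

\begin{corollary}\label{compact}
If $G$ is compactly generated, then the compactly supported central measures are norm dense in the centre of $M(G)$, and every ergodic central probability measure has compact support.
\end{corollary}

Indeed, the group $N(\mu)$ is $\sigma$-compact, so by Theorem \ref{cg} it is the union of an increasing sequence of compact invariant sets. The restrictions of $\mu$ to these sets are central and converge to $\mu$ in norm. If $\mu$ is ergodic, then one of the sets has full measure.

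\subsection{Arbitrary locally compact groups.}

\subsubsection{The general location theorem}

\begin{theorem}\label{general}
Let $G$ be a locally compact group, let $\mu\in M(G)$ be central, and set $N=N(\mu)$. There are closed normal subgroups $N_0\subset N_1\subset N$ of $G$ such that
\begin{enumerate}
\item $N_0\subset\overline{W(G)}$;
\item $N_1/N_0$ is locally pronilpotent;
\item $N/N_1$ is abelian.
\end{enumerate}
One can take $N_1=\overline{[N,N]}$. If $N$ is locally elliptic, one can also take $N_1=N$.
\end{theorem}

A group is {\it topologically simple} if its only closed normal subgroups are the trivial subgroup and the whole group. No generation or countability assumption is made in the next statement.

\begin{corollary}\label{simple}
If $G$ is noncompact and topologically simple, then the centre of $M(G)$ consists of the multiples of $\delta_1$.
\end{corollary}

\subsubsection{A counterexample}

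The middle layer in Theorem \ref{general} cannot be omitted, even when $N$ is locally elliptic and we take $N_1=N$.

\begin{theorem}\label{example}
There exist a second countable, totally disconnected, locally elliptic, solvable group $G$ with $B(G)=\{1\}$ and a lattice $\Lambda\subset G$ whose centre contains an element $x$ of order two. The conjugacy class of $x$ carries a central probability measure whose support is not compact.
\end{theorem}

The conjugates of $\{1,x\}$ then form a nontrivial compact invariant random subgroup of a group with $W(G)=\{1\}$. Moreover, $\{1,x\}$ is a finite normal subgroup of a lattice and is not contained in $\overline{W(G)}$. The introduction of \cite{CGGL} leaves both possibilities open.

\subsection{Subgroups of finite covolume.}

Our results give the following form of the Borel density theorem.

\begin{corollary}\label{density}
Let $H$ be a closed subgroup of $G$ such that $G/H$ carries an invariant probability measure. Let $x\in G$ have finitely many conjugates under $H$.
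\begin{enumerate}
\item If $G$ is compactly generated, then $x\in B(G)$.
\item If $G$ is noncompact and topologically simple, then $x=1$.
\end{enumerate}
\end{corollary}

Indeed, let $\sigma$ be the uniform measure on the $H$-conjugates of $x$. Its conjugate by $g$ depends only on the coset $gH$. Averaging over $G/H$, we obtain a central probability measure. Its support contains $x$, because the invariant measure on $G/H$ has full support. Now apply Theorem \ref{cg} or Corollary \ref{simple}.

In particular, every lattice in a noncompact topologically simple group has trivial centralizer, and all its nontrivial conjugacy classes are infinite.

{\bf Question.} Does the first claim of Corollary \ref{density} remain true if the set of $H$-conjugates of $x$ is only assumed to be relatively compact?

\section{Averaging operators on totally disconnected groups.}

\subsection{Measures of full support.}

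{\bf Definition.} A measure $\nu$ on $G$ {\it fills} a closed normal subgroup $N$ if $\nu$ is a central probability measure, $\nu$ is invariant under inversion, and $\supp\nu=N$.

\begin{lemma}\label{fill}
For any $G$ and any central $\mu\in M(G)$, the group $N(\mu)$ is $\sigma$-compact and is filled by some measure.
\end{lemma}

\begin{proof}
The variation $|\mu|$ is central. Add to it $\delta_1$ and the image of $|\mu|$ under inversion, and normalize the sum to obtain a probability measure $\sigma$. Then $\nu=\sum_{k\ge1}2^{-k}\sigma^k$ fills $N(\mu)$. By inner regularity, $\nu$ is carried by a $\sigma$-compact open subgroup. This subgroup is closed and therefore contains $N(\mu)$.
\end{proof}

For the rest of this section, $G$ is totally disconnected and $\nu$ fills $N$. Note that $\nu$ commutes with every element of $M(N)$. Densities are taken with respect to a left Haar measure on $N$. If $V$ is a compact open subgroup of $N$, then $\nu*m_V$ spreads the mass $\nu(yV)$ uniformly over each coset $yV$. Its density is thus locally constant and everywhere positive. Consequently, if $q$ is a probability measure on $N$ with bounded, compactly supported density, then
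\begin{equation}\label{split}
\nu*m_V=cq+(1-c)r
\end{equation}
for some $c\in(0,1)$ and some probability measure $r$.

\subsection{Asymptotic invariance of convolution powers.}

The proof of the next lemma uses the binomial argument familiar from the Choquet--Deny theorem and the zero--two law; compare \cite{Fog}.

\begin{lemma}\label{reiter}
For every compact open subgroup $U\subset N$ and every $x\in N$ we have
\[
\lim_{k\to\infty}\|\delta_x*\nu^k*m_U-\nu^k*m_U\|=0.
\]
\end{lemma}

\begin{proof}
Set $V=U\cap xUx^{-1}$ and work in the algebra $m_V*M(N)*m_V$, whose unit is $e=m_V$. Put
\[
p=\nu*m_V,\qquad t=m_V*\delta_x*m_V,\qquad q=\frac{e+t}2.
\]
Since $\delta_x*m_U=m_{xUx^{-1}}*\delta_x$, we have $t*m_U=\delta_x*m_U$. Hence the measure to be estimated equals $p^k*(t-e)*m_U$.

Write $p=cq+(1-c)r$ as in (\ref{split}). The element $p$ is central in our algebra, so $r$ commutes with $q$, and
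\[
p^k=\sum_{j=0}^k\binom kj c^j(1-c)^{k-j}\,r^{k-j}*q^j.
\]
Expanding $q^j$ in powers of the probability measure $t$, we find
\[
\|q^j*(t-e)\|\le 2^{-j}\sum_{i=0}^{j+1}\left|\binom j{i-1}-\binom ji\right|
=2^{1-j}\binom j{\lfloor j/2\rfloor}=:\beta_j.
\]
The numbers $\beta_j$ tend to zero. Therefore
\[
\|p^k*(t-e)\|\le\sum_{j=0}^k\binom kj c^j(1-c)^{k-j}\beta_j\longrightarrow0. \qedhere
\]
\end{proof}

\subsection{The top of the spectrum.}

Let $\lambda$ be the left regular representation of $N$ on $L_2(N)$, extended to $M(N)$. For a compact open subgroup $U\subset N$, the averaging operator $P_U=\lambda(m_U)$ is the orthogonal projection onto the $U$-fixed vectors. The operator $T=\lambda(\nu)$ is a self-adjoint contraction. For $c\in(0,1)$, let $E_c$ be its spectral projection corresponding to the interval $(1-c,1]$. Since $\nu$ is central, $T$ and $E_c$ commute with every $P_U$.

\begin{lemma}\label{nonzero}
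For every compact open subgroup $U\subset N$ and every $c\in(0,1)$ we have $E_cP_U\ne0$.
\end{lemma}

\begin{proof}
Let $f_k$ be the density of $\nu^k*m_U=m_U*\nu^k$. Then $\xi_k=\sqrt{f_k}$ is a unit vector with $P_U\xi_k=\xi_k$. By Lemma \ref{reiter}, for each $x\in N$ we have
\[
\|\lambda(x)\xi_k-\xi_k\|_2^2\le\|\lambda(x)f_k-f_k\|_1\longrightarrow0.
\]
Dominated convergence gives $\langle T\xi_k,\xi_k\rangle\to1$. If $E_cP_U$ were zero, we would have $\langle T\xi_k,\xi_k\rangle\le1-c$ for all $k$.
\end{proof}

\begin{lemma}\label{gap}
For any two compact open subgroups $U,U'\subset N$ we have $E_cP_U=E_cP_{U'}$ for all sufficiently small $c>0$.
\end{lemma}

\begin{proof}
It suffices to compare $U$ with $V=U\cap U'$. By (\ref{split}), we can write
\[
\nu*m_V=c_0m_U+(1-c_0)r.
\]
The operator $P_V-P_U$ is an orthogonal projection commuting with $T$. A vector $\xi$ in its range satisfies $P_V\xi=\xi$ and $P_U\xi=0$, whence
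\[
T\xi=\lambda(\nu*m_V)\xi=(1-c_0)\lambda(r)\xi.
\]
Thus $T$ has norm at most $1-c_0$ on this range, and $E_c(P_V-P_U)=0$ for $c\le c_0$.
\end{proof}

\subsection{Construction of a compact normal subgroup.}

\begin{proposition}\label{td}
If the totally disconnected group $G$ is compactly generated, then $N$ has a compact open subgroup that is normal in $G$.
\end{proposition}

\begin{proof}
Take a compact open subgroup $U_0\subset G$ and a finite set $S$ such that $U_0\cup S$ generates $G$. Set $U=N\cap U_0$.

Conjugation defines a unitary representation $\alpha$ of $G$ on $L_2(N)$ by the formula
\[
\alpha(g)f(y)=\kappa(g)f(g^{-1}yg),
\]
where $\kappa(g)>0$ compensates for the scaling of the Haar measure. We have $\alpha(g)\lambda(x)\alpha(g)^{-1}=\lambda(gxg^{-1})$. Hence $\alpha(g)$ commutes with $T$ and $E_c$, and
\[
\alpha(g)E_cP_U\alpha(g)^{-1}=E_cP_{gUg^{-1}}.
\]
By Lemma \ref{gap}, we can choose $c$ so that $E_cP_{sUs^{-1}}=E_cP_U$ for all $s\in S$. The group $U_0$ normalizes $U$. So $E_cP_U$ commutes with $\alpha(g)$ for $g\in U_0\cup S$, and therefore for all $g\in G$. In other words,
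\[
E_cP_U=P_{gUg^{-1}}E_c\qquad\text{for all }g\in G.
\]
By Lemma \ref{nonzero}, the range of this operator contains a vector $\xi\ne0$. This vector is fixed by the subgroup $M$ generated by all conjugates of $U$. The function $x\mapsto\langle\lambda(x)\xi,\xi\rangle$ vanishes at infinity on $N$, so $M$ is relatively compact. It is also open in $N$, hence closed, and it is normal in $G$.
\end{proof}

\section{Proof of Theorem \ref{cg}.}

\subsection{Connected Lie groups.}

The next lemma is close to the results of \cite{GMR}. We give a direct proof, which combines the injectivity domain of the exponential map \cite{LT} with a linear argument in the spirit of Furstenberg \cite{Fur}.

\begin{lemma}\label{lie}
Let $R$ be a connected Lie group without nontrivial compact normal subgroups. Let $\mathcal A$ be a group of automorphisms of $R$ that contains the inner automorphisms and preserves a finite positive measure of full support. Then $R\cong\mathbb R^d$, and $\mathcal A$ preserves a Euclidean norm on $R$.
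\end{lemma}

\begin{proof}
Let $\mathfrak r$ be the Lie algebra of $R$. Let $\Omega$ be the set of $X\in\mathfrak r$ such that every eigenvalue $z$ of $\ad X$ satisfies $|\operatorname{Im}z|<\pi$. This is an open $\mathcal A$-invariant neighbourhood of zero, on which $\exp$ is a local diffeomorphism.

The map $\exp$ is injective on $\Omega$. Indeed, if $X,Y\in\Omega$ and $\exp X=\exp Y$, then $\ad X=\ad Y$, both being the principal logarithm of the same operator. So $Z=X-Y$ is central and $\exp Z=1$. The subgroup $\exp(\mathbb RZ)$ is then compact and central, whence $Z=0$.

Pulling our measure back from $\exp\Omega$, we obtain a finite $\mathcal A$-invariant measure $\sigma$ on $\mathfrak r$ that charges every nonempty open subset of $\Omega$. For $\ell\in\mathfrak r^*$ put
\[
F(\ell)=\int\min(1,|\ell(X)|)\,d\sigma(X).
\]
This function is continuous, $\mathcal A$-invariant and nondecreasing along rays, and it vanishes only at zero. Let $a>0$ be its minimum on the unit sphere of some norm. Then $\{F<a\}$ is an invariant neighbourhood of zero contained in the unit ball. Hence $\mathcal A$ acts on $\mathfrak r$ as a relatively compact linear group and preserves a scalar product.

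Since $\mathcal A$ contains the inner automorphisms, $\mathfrak r$ is the direct sum of its centre and a compact semisimple ideal. By Weyl's theorem, this ideal corresponds to a compact normal subgroup of $R$, so it is zero. Thus $R$ is abelian and contains no torus, and the lemma follows.
\end{proof}

\subsection{Conclusion of the proof.}

Let $G$ be compactly generated, and let $\nu$ fill $N=N(\mu)$.

\subsubsection{Reduction to Lie groups}
Let $\pi:G\to G/G^\circ$ be the quotient map. The measure $\pi_*\nu$ fills $\overline{\pi(N)}$. By Proposition \ref{td}, the group $\overline{\pi(N)}$ has a compact open subgroup $M$ that is normal in $G/G^\circ$. Set $L=\pi^{-1}(M)$. Then $L$ is closed and normal in $G$, the quotient $L/L^\circ$ is compact, and $N\cap L$ is open in $N$.

By (Y), the group $L$ has a largest compact normal subgroup $C$, which is normal in $G$. The map $G\to G/C$ is proper, so it suffices to prove the theorem for the image of $\nu$ in $G/C$, which fills $NC/C$. We may therefore assume that $C=\{1\}$.

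Now $L$ is a Lie group, and so is its closed subgroup $N\cap L$. Hence $N^\circ$ is a connected Lie group, open in $N$ and normal in $G$. Its largest compact normal subgroup is normal in $L$ and is therefore trivial. Apply Lemma \ref{lie} to the restriction of $\nu$ to $N^\circ$. We find that $N^\circ\cong\mathbb R^d$ and that each $g\in G$ acts on $N^\circ$ by an orthogonal transformation $A_g$.

\subsubsection{The other components}
Take $x\in N$. The component $N^\circ x$ has positive measure, and $G$ permutes the components of $N$ preserving $\nu$. So the stabilizer $G_1$ of $N^\circ x$ has finite index in $G$.

Identify $N^\circ x$ with $\mathbb R^d$ by the map $v\mapsto vx$. An element $g\in G_1$ then acts by the formula
\[
v\mapsto A_gv+b_g,\qquad b_g=gxg^{-1}x^{-1}.
\]
Choose a ball of radius $\rho$ about zero that carries more than half of the mass of $N^\circ x$. This ball meets each of its images under $G_1$, so $|b_g|\le2\rho$ for all $g\in G_1$. It follows that the union of the $G_1$-images of the unit ball is bounded. Since $G_1$ has finite index, the union of its $G$-images is relatively compact as well. The closure of this union is a compact invariant neighbourhood of $x$ in $N$, and Theorem \ref{cg} is proved.

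\subsection{The converse: proof of Proposition \ref{converse}.}

Let $x\in B(G)$, let $K$ be the closure of its conjugacy class, and let $E$ be given by (WY). The set $K^{-1}K\cap E$ is compact and invariant, so it topologically generates a compact normal subgroup $C\subset E$ of $G$. By the choice of $C$, the natural map from $KC/C$ to
\[
\overline{B(G)}/E\cong\mathbb R^d\times A\subset\mathbb R^d\times(A\otimes\mathbb R)
\]
is injective. The action of $G$ extends linearly to the vector space on the right. The image of $K$ is a compact invariant set spanning a finite-dimensional subspace, so $G$ acts on this subspace as a relatively compact linear group.

The closure of this linear group acts transitively on the image of $K$, which is the closure of a single $G$-orbit. Thus $KC/C$ carries an invariant probability measure of full support. Lifting it to $G$ by means of $m_C$, we obtain a central probability measure with support $KC$, as required.

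\section{Iterated commutators and proof of Theorem \ref{general}.}

\subsection{Contraction of commutators.}

We write $[x,y]=xyx^{-1}y^{-1}$. The next lemma is a measure-theoretic form of the classical observation, going back to Bochert, that the commutator of two permutations moves at most three times as many points as are moved by both of them.

\begin{lemma}\label{contraction}
Let $H$ be an open subgroup of a group $N$. Let $x,y$ be independent random elements of $N$ whose distributions are central. Then
\[
\mathbb P([x,y]\notin H)\le3\,\mathbb P(x\notin H)\,\mathbb P(y\notin H).
\]
\end{lemma}

\begin{proof}
Suppose that $[x,y]\notin H$. If $y\in H$, then $xyx^{-1}\notin H$, and so $x\notin H$. If $x\in H$, then $yxy^{-1}\notin H$, and so $y\notin H$. Hence one of the three events
\[
\{x\notin H,\ y\notin H\},\quad\{x\notin H,\ xyx^{-1}\notin H\},\quad\{y\notin H,\ yxy^{-1}\notin H\}
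\]
occurs. By Fubini's theorem and centrality, each of them has probability $\mathbb P(x\notin H)\,\mathbb P(y\notin H)$.
\end{proof}

For a finite group $Q$, let $\gamma_j(Q)$ be the terms of the lower central series, and let $\gamma_\infty(Q)$ be their intersection. The group $\gamma_j(Q)$ is generated by the commutators $[\ldots[[q_1,q_2],q_3],\ldots,q_j]$ with $q_i\in Q$.

\begin{proposition}\label{residual}
Let $\nu$ fill a locally elliptic closed normal subgroup $N$ of $G$. Let $U$ be a compact open subgroup of $N$, and let $V$ be an open normal subgroup of $U$. Then $G$ has a compact normal subgroup $C\subset N$ such that the image of $U\cap C$ in $U/V$ contains $\gamma_\infty(U/V)$.
\end{proposition}

\begin{proof}
Set $Q=U/V$ and $c=\min_{u\in U}\nu(uV)>0$. Since $N$ is locally elliptic, it has a compact open subgroup $H$ with
\[
\varepsilon:=\nu(N\setminus H)<c/3.
\]
We show that $C=\bigcap_{g\in G}gHg^{-1}$ has the required property.

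Let $x_1,x_2,\ldots$ be independent with distribution $\nu$, and put $z_1=x_1$, $z_j=[z_{j-1},x_j]$. The distribution of $z_j$ is invariant under conjugation by $G$. By Lemma \ref{contraction} and induction,
\begin{equation}\label{upper}
\mathbb P(z_j\notin gHg^{-1})\le(3\varepsilon)^j\qquad\text{for all }g\in G.
\end{equation}
On the other hand, let $q=[\ldots[q_1,q_2],\ldots,q_j]\in Q$, and regard elements of $Q$ as cosets of $V$. If $x_i\in q_i$ for all $i\le j$, then $z_j\in q$. Hence
\begin{equation}\label{lower}
\mathbb P(z_j\in q)\ge c^j.
\end{equation}

Let $F\subset G$ be finite, and choose $j$ so that $|F|(3\varepsilon)^j<c^j$. By (\ref{upper}) and (\ref{lower}), each such coset $q$ meets the compact subgroup
\[
U_F=U\cap\bigcap_{g\in F}gHg^{-1}.
\]
So the image of $U_F$ in $Q$ contains $\gamma_j(Q)$, and therefore contains $\gamma_\infty(Q)$.

For a fixed $q\in\gamma_\infty(Q)$, the compact sets $q\cap U_F$ are thus nonempty, and they decrease as $F$ increases. Their intersection $q\cap C$ is nonempty too.
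\end{proof}

\subsection{Conclusion of the proof.}

\subsubsection{The locally elliptic case}
Suppose that $N=N(\mu)$ is locally elliptic, and let $\nu$ fill it. Set
\[
N_0=\overline{N\cap W(G)}.
\]
By Lemma \ref{fill}, the group $N$ is the union of an increasing sequence of compact open subgroups. Let $U$ be one of them. The group $N^\circ=U^\circ$ is compact and normal in $G$, so it lies in $N_0$. Hence the image $U/(U\cap N_0)$ of $U$ in $N/N_0$ is profinite.

Its finite quotients have the form $U/V$ with $V\supset U\cap N_0$. For such $V$, the subgroup $C$ of Proposition \ref{residual} satisfies $U\cap C\subset V$. So $\gamma_\infty(U/V)$ is trivial and $U/V$ is nilpotent. Thus $N/N_0$ is locally pronilpotent.

\subsubsection{The general case}
Let $\nu$ fill $N=N(\mu)$, and set $N_1=\overline{[N,N]}$. Let $\mu_1$ be the distribution of the commutator of two independent elements with distribution $\nu$. Then $\mu_1$ is central and $N(\mu_1)=N_1$. By the previous case, it remains to check that $N_1$ is locally elliptic.

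Let $O$ be a compactly generated open subgroup of $N$. The restriction of $\nu$ to $O$ is central in $M(O)$ and has full support, so $B(O)=O$ by Theorem \ref{cg}. By (WY), the group $O$ has a closed locally elliptic normal subgroup $E_O$ such that $O/E_O$ is abelian and has no nontrivial compact subgroups. In particular, $E_O$ is exactly the set of elements of $O$ that lie in compact subgroups.

The subgroups $O$ form a directed family, and every compact subset of $N$ lies in one of them. So $E=\bigcup_OE_O$ is a subgroup satisfying $E\cap O=E_O$ for each $O$. It is closed, locally elliptic, and contains all commutators. Hence $N_1\subset E$ is locally elliptic, and Theorem \ref{general} is proved.

\subsection{Simple groups: proof of Corollary \ref{simple}.}

\begin{lemma}\label{nosimple}
A topologically simple, locally pronilpotent group is abelian.
\end{lemma}

\begin{proof}
Write the group as an increasing union $G=\bigcup_mG(m)$ of pronilpotent compact open subgroups. We may assume that $U=G(1)$ is nontrivial. Fix a proper open subgroup $V$ of $U$.

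The closures of the terms of the lower central series of $G(m)$ have trivial intersection. So there is a last one among them that meets the compact set $U\setminus V$. Choose a point $x_m$ of $U\setminus V$ in that term, and let $R_m$ be the next term. Then $R_m$ is normal in $G(m)$, is disjoint from $U\setminus V$, and contains $[x_m,g]$ for all $g\in G(m)$.

Let $x\in U\setminus V$ be a cluster point of the sequence $x_m$. Let $R$ be the normal subgroup of $G$ generated by the elements $[x,g]$, $g\in G$. Any element of $R$ has the form $w(x)$, where
\[
w(y)=\prod_{i=1}^n h_i[y,g_i]^{\pm1}h_i^{-1}
\]
for some $g_i,h_i\in G$. For large $m$, all $g_i,h_i$ lie in $G(m)$, and then $w(x_m)\in R_m$. Since $w$ is continuous and $U\setminus V$ is open, we conclude that $w(x)\notin U\setminus V$.

Thus $R$ is not dense, and simplicity gives $R=\{1\}$. So $x\ne1$ is central in $G$, and simplicity now shows that $G$ is abelian.
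\end{proof}

Let $G$ be noncompact and topologically simple. Then $G$ is not abelian. Otherwise it would be topologically generated by any nontrivial element, and so would be either compact or isomorphic to $\mathbb Z$. Also $W(G)=\{1\}$.

If a central measure $\mu$ is not a multiple of $\delta_1$, then $N(\mu)=G$. In Theorem \ref{general} we then have $N_1=G$ and $N_0=\{1\}$. Hence $G$ is locally pronilpotent, which contradicts Lemma \ref{nosimple}. Corollary \ref{simple} is proved.

\section{A lattice with nontrivial centre: proof of Theorem \ref{example}.}

Our group is a semidirect product $A\rtimes\Gamma$. The factor $\Gamma$ and its lattice are of the kind used by Bader, Caprace, Gelander and Mozes \cite{BCGM} to produce non-uniform lattices in metabelian groups.

\subsection{Construction of the group.}

For $n\ge1$ let $F_n$ be the field with $2^n$ elements. Set
\[
Y=\prod_{n\ge1}F_n,\qquad Y_n=F_1\times\dots\times F_n,
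\]
where $Y_0$ is a point. For $z\in Y_n$, let $[z]\subset Y$ be the corresponding cylinder.

Let $\Aff(F_n)$ be the group of affine bijections of $F_n$, and let $F_n^\times$ be the stabilizer of $0$ in it. The compact groups
\[
\Gamma(m)=\prod_{n\le m}\Aff(F_n)\times\prod_{n>m}F_n^\times,\qquad m\ge0,
\]
act on $Y$ coordinatewise. Put $\Gamma=\bigcup_m\Gamma(m)$.

Consider the group of finitely additive $\mathbb Z/2$-valued functions on the clopen subsets of $Y$. It is compact in the topology of pointwise convergence, and each $\Gamma(m)$ acts on it continuously. For such a function $a$, define $\varphi_n(a):Y_{n-1}\to\mathbb Z/2$ by the formula
\[
\varphi_n(a)(z)=a([z,0]),
\]
and set
\[
A(m)=\{a:\varphi_n(a)=0\text{ for all }n>m\},\qquad A=\bigcup_{m\ge0}A(m).
\]
Each $A(m)$ is compact and has finite index in $A(m+1)$. For $n>m$, the group $\Gamma(m)$ permutes the cylinders $[z,0]$, $z\in Y_{n-1}$. Hence it preserves $A(m)$.

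The compact groups $G(m)=A(m)\rtimes\Gamma(m)$ therefore form an increasing sequence, each being open in the next. Endow
\[
G=A\rtimes\Gamma=\bigcup_mG(m)
\]
with the group topology in which they are all open. This group is second countable, totally disconnected, locally elliptic and solvable.

Let $Y'$ be the set of $y\in Y$ with only finitely many zero coordinates. For $y\in Y'$, the point mass $a_y$ at $y$ belongs to $A$.

\subsection{Absence of bounded elements.}

Take a nonzero $a\in A$. By additivity, for every sufficiently large $n$ there are $z\in Y_{n-1}$ and $t\in F_n$ with $a([z,t])\ne0$. Let $\gamma\in\Gamma$ subtract $t$ from the $n$-th coordinate. Then $\varphi_n(\gamma a)\ne0$. So the conjugacy class of $a$ is not contained in any $A(m)$, and $B(G)$ meets $A$ trivially.

Two normal subgroups with trivial intersection commute, so $B(G)$ centralizes $A$. The set $Y'$ is dense in $Y$, whence $\Gamma$ acts faithfully on $A$ and $A$ is its own centralizer. It follows that $B(G)=\{1\}$.

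\subsection{Construction of the lattice.}

Let $o=(1,1,\ldots)\in Y$, and let $\Delta$ be the stabilizer of $o$ in $\Gamma$. An affine map fixing $0$ and $1$ is the identity. So $\Delta\cap\Gamma(0)$ is trivial and $\Delta$ is discrete.

The orbit of $o$ is $Y'$, and the orbit map $\Gamma/\Delta\to Y'$ is a Borel isomorphism. The uniform product measure on $Y$ is $\Gamma$-invariant. Since $\sum2^{-n}<\infty$, it gives full measure to $Y'$. Thus $\Delta$ is a lattice in $\Gamma$.

For $n\ge1$ and $b:Y_{n-1}\to\mathbb Z/2$, put
\[
e_n(b)=\sum_{z\in Y_{n-1}}\ \sum_{t\in F_n\setminus\{1\}}b(z)\,a_{(z,t,1,1,\ldots)}.
\]
For fixed $n$ these elements form a finite subgroup $D_n$ of $A$. It is $\Delta$-invariant, because $\Delta$ fixes the point $1$ in each coordinate. We have
\[
\varphi_n(e_n(b))=b,\qquad\varphi_k(e_n(b))=0\quad\text{for }k>n.
\]
Consequently $A(n)=A(n-1)\oplus D_n$, and the $\Delta$-invariant subgroup $D=\sum_nD_n$ satisfies
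\[
A=A(0)\oplus D.
\]

The element $x=a_o$ lies in $A(0)$, has order two, and is fixed by $\Delta$. Set
\[
\Lambda=(\langle x\rangle\oplus D)\rtimes\Delta.
\]
Then $x$ is central in $\Lambda$. The subgroup $\Lambda$ is discrete, since $\Lambda\cap G(0)=\langle x\rangle$. It is cocompact in the closed subgroup $A\rtimes\Delta$, which has finite covolume in $G$. Hence $\Lambda$ is a lattice in $G$.

Finally, the conjugacy class of $x$ is $\{a_y:y\in Y'\}$. The image of the uniform product measure under the map $y\mapsto a_y$ is a central probability measure carried by this class. Its support is invariant and meets the class, so it contains the class. Since $x\notin B(G)$, the support is not compact. This completes the proof of Theorem \ref{example}.

\end{document}
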